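\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathbb {F}}}
\def\Z{{\mathbb {Z}}}
\def\ml{\mu_{\mathrm{ml}}}

\title{An Unbounded Gap between the Number of Multiplications in Multilinear and General Arithmetic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a lower bound of $\Omega(\sqrt{n})$ on the number of non-scalar multiplications in multilinear circuits for an $n$-variate multilinear quadratic form that a general circuit computes with two such multiplications. The bound holds over every infinite field, for circuits of any depth, and without assuming syntactic multilinearity. In characteristic zero, the form has explicit integer coefficients.

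More generally, we determine the gap for quadratic forms up to a constant factor. For $2\leq r\leq n$, a multilinear quadratic form computed with $r$ non-scalar multiplications has a multilinear circuit with $O(\sqrt{rn})$ of them, and over every infinite field this is optimal.

Thus, unlike homogenization, multilinearization has a cost that cannot be bounded in terms of the degree and the original number of multiplications. We do not obtain a separation for the total size of the circuit.
\end{abstract}

\section{Introduction}

A polynomial is multilinear if no variable appears in it with an exponent larger than~1. The determinant, the permanent and the elementary symmetric polynomials are examples. An arithmetic circuit is multilinear if each of its nodes computes a multilinear polynomial. A general circuit for a multilinear polynomial may create higher powers of the variables and cancel them later. A basic question about the multilinear model, whose study goes back to Nisan and Wigderson~\cite{NW97}, is: how much can be saved by such cancellations?

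We study this question in Ostrowski's measure~\cite{Ost54}, where linear combinations are free and every product of two non-constant polynomials costs one unit. We write $\mu(f)$ for the least number of such non-scalar multiplications in a circuit for $f$, and $\ml(f)$ for the least number in a multilinear circuit for $f$. We show that $\ml(f)$ is not bounded by any function of $\mu(f)$, even when $f$ has degree~2.

\subsection{Motivation}

Multilinear circuits are often studied as a step toward general circuits, so it is natural to ask how far apart the two models are.

For two closely related restrictions, the distance is controlled by the degree. Suppose that a polynomial of degree $d$ is computed with $r$ non-scalar multiplications. If it is homogeneous, it has a homogeneous circuit with $O(d^2r)$ non-scalar multiplications. If it is set-multilinear, it has a set-multilinear circuit with at most $3^dr$ of them. Both transformations split every gate into components (see~\cite{Str73,NW97,SY10}), and the number of variables plays no role in either bound. One might expect a similar transformation for multilinearity. Our results show that there is none.

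\subsection{Our Results}

For field elements $t_1,\ldots,t_n$, let
\begin{equation}\label{eq:V}
V_t \;=\; \sum_{i<j}(t_i-t_j)^2x_ix_j \;=\;
\Big(\sum_i x_i\Big)\Big(\sum_i t_i^2x_i\Big)-\Big(\sum_i t_ix_i\Big)^2
\end{equation}
When $x$ is a probability vector, $V_t(x)$ is the variance of $t$. The first expression shows that $V_t$ is multilinear and the second shows that $\mu(V_t)\leq 2$.

Theorem~\ref{thm:main} states that over every infinite field, a suitable choice of $t$ gives
$$
\ml(V_t)\;>\;\tfrac{\sqrt{n}-3}{2}
$$
In characteristic zero, one can take $t_i=2^{n^{i-1}}$. These integers are large, although they are obtained from~2 by $O(n\log n)$ multiplications. For the simple choice $t_i=i$, the gap is smaller but still unbounded: $\ml(V_t)=\Theta(\log n)$ (Corollary~\ref{cor:small}).

The exponent $1/2$ cannot be improved in degree~2. Theorem~\ref{thm:upper} states that every $n$-variate multilinear quadratic form $f$ with $\mu(f)\leq r\leq n$ satisfies $\ml(f)\leq 4\sqrt{rn}$, over every field. Theorem~\ref{thm:tight} gives a matching lower bound, up to a constant factor, for every $2\leq r\leq n$ and every infinite field.

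These results fall short of separating the two models by total size, where input gates and linear operations are counted too. Quadratic forms cannot give such a separation (in characteristic other than~2), as we explain in Subsection~\ref{subsec:size}, and we leave that question open for higher degrees.

\subsection{Related Work}

Raz proved super-polynomial lower bounds for multilinear formulas~\cite{Raz09} and separated them from multilinear circuits~\cite{Raz06}. For syntactically multilinear circuits, Raz, Shpilka and Yehudayoff proved a size lower bound of $\Omega(n^{4/3}/\log^2 n)$~\cite{RSY08}, which Alon, Kumar and Volk improved to $\Omega(n^2/\log^2 n)$~\cite{AKV20}. These two proofs rely on the syntactic restriction. The super-polynomial lower bounds recently announced for general circuits (see the account in~\cite{Raz26}) apply to all multilinear circuits, but such bounds do not distinguish the two models. We are not aware of an earlier super-constant gap between $\mu$ and $\ml$.

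Writing a quadratic form as a sum of products of linear forms on disjoint sets of variables is a weighted version of the biclique partition problem of Graham and Pollak~\cite{GP71}. The standard lower bounds for that problem use the rank or the signature of the form. They give only a constant for $V_t$, whose rank is at most~3.

The closest results that we know concern the nonnegative rank of the real matrix with entries $(t_i-t_j)^2$. Hrube\v{s} proved that it is $O(\log n)$ for $t_i=i$~\cite{Hru12}. Shitov proved that it is $\Omega(\sqrt n)$ for algebraically independent $t_i$~\cite{Shi19}. An earlier bound of the same kind, for extended formulations of polygons, is due to Fiorini, Rothvo\ss{} and Tiwary~\cite{FRT12}. These lower bounds use nonnegativity, whereas our linear forms have arbitrary coefficients and their products may cancel. We follow their strategy of recovering the input data from $O(s^2)$ parameters of a decomposition of length~$s$. In our proof, disjointness of the variables takes the place of nonnegativity.

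Counting $O(s^2)$ parameters for $s$ non-scalar multiplications, and matching the count by a square-root decomposition, go back to Paterson and Stockmeyer~\cite{PS73}. We pass from a parameter count to explicit coefficients by Strassen's pigeonhole method~\cite{Str74}.

For general background, see~\cite{BCS97,SY10}.

\subsection{Proof Outline}

\subsubsection{The Lower Bound}

A multilinear circuit for $V_t$ with $s$ non-scalar multiplications gives an identity
$$
V_t=g_1h_1+\cdots+g_sh_s
$$
where $g_k,h_k$ are linear forms with no common variable. These forms may have $sn$ coefficients, so counting their coefficients proves nothing.

Instead, we consider the set $W\subseteq\F^{2s+3}$ of all joint values of these $2s$ forms and the three linear forms in Equation~\eqref{eq:V}. This is a linear subspace, so it is described by $O(s^2)$ field elements, regardless of $n$.

The main step shows that each $t_i$ is determined by $W$ and $s$ bits. The $k$-th bit names one of $g_k,h_k$ that does not contain $x_i$. Intersect $W$ with the $s$ coordinate hyperplanes on which the named forms are zero, and project to the last three coordinates. The resulting subspace contains $(1,t_i,t_i^2)$, and the form $z_0z_2-z_1^2$ vanishes on it, because every product $g_kh_k$ has a zero factor. A subspace on which this form vanishes has dimension at most~1. So we have found the line through $(1,t_i,t_i^2)$, and hence $t_i$.

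It follows that $t_1,\ldots,t_n$ are rational functions, of small degree and with small integer coefficients, in $O(s^2)$ common parameters. If $s$ is a small multiple of $\sqrt n$, they satisfy a polynomial relation with coefficients in $\{-1,0,1\}$. We choose $t$ so that there is no such relation.

\subsubsection{The Upper Bound}

A multilinear quadratic form with $\mu\leq r$ can be written as $\sum_{i,j}\langle u_i,v_j\rangle x_ix_j$, where $u_i,v_i\in\F^r$ and $\langle u_i,v_i\rangle=0$. Arrange the indices in a grid with $p$ rows and $q$ columns. For a pair $i,j$, let $\ell$ be the index in the column of $i$ and the row of $j$, and write
$$
\langle u_i,v_j\rangle=\langle u_i-u_\ell,v_j\rangle+\langle u_\ell,v_j\rangle
$$
The first term is zero when $i,j$ share a row, and it costs $r$ multiplications for each row. The second is zero when $i,j$ share a column, and it costs one multiplication for each column. Balancing $rp+q$ gives $O(\sqrt{rn})$.

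\section{Preliminaries}

\subsection{Arithmetic Circuits}

Let $\F$ be a field. A circuit over $\F$ is a directed acyclic graph whose leaves hold variables or elements of $\F$. Every other node is a sum gate, with any number of children, or a product gate, with two children. Each node computes a polynomial in $\F[x_1,\ldots,x_n]$ in the obvious way, and one node is designated as the output. The size of the circuit is its number of edges.

A product gate is non-scalar if both of its children compute non-constant polynomials. Thus, $\mu(f)$ is the least number of non-scalar product gates in a circuit for $f$.

\subsection{Multilinear Circuits}

A circuit is multilinear if every node computes a multilinear polynomial. It is syntactically multilinear if, for every product gate, no variable labels a leaf below both children. The second condition implies the first. We define $\ml$ using the first condition, so our lower bounds hold for both classes. The circuits that we construct for Corollary~\ref{cor:small} and Theorem~\ref{thm:upper} are syntactically multilinear.

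\section{Lower Bounds for Multilinear Circuits}

\subsection{Notation}

Let $[n]=\{1,\ldots,n\}$. Logarithms are to base~2. Linear and quadratic forms are homogeneous, and may be zero. Two polynomials are {\em disjoint} if no variable appears in both. We denote the degree-$j$ homogeneous part of a polynomial $G$ by $G^{(j)}$.

For a polynomial $P$ with integer coefficients, let $\|P\|$ be the sum of the absolute values of its coefficients. We have $\|PP'\|\leq\|P\|\cdot\|P'\|$.

We call $\theta\in\F$ {\em $n$-good} if it is not a root of any non-zero univariate polynomial of degree less than $n^n$ with coefficients in $\{-1,0,1\}$. There are finitely many such polynomials, so every infinite field has an $n$-good element. In characteristic zero, 2 is $n$-good for every~$n$. So is any element that is transcendental over the prime field, in any characteristic.

\subsection{Statement of Theorem~\ref{thm:main}}

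\begin{theorem}\label{thm:main}
Let $n>16$, let $\theta\in\F$ be $n$-good, and let $t_i=\theta^{\,n^{i-1}}$ for $i\in[n]$. Then $\mu(V_t)\leq2$, while every multilinear circuit for $V_t$ over $\F$ has more than $(\sqrt n-3)/2$ non-scalar product gates.
\end{theorem}

The bound on $\mu$ is Equation~\eqref{eq:V}. The next four subsections prove the lower bound.

\subsection{Modifying the Circuit}

We first reduce the circuit to a sum of products of linear forms. This is the standard truncation to degree~2 (see~\cite{Str73}). We only need to check that it preserves disjointness.

\begin{lemma}\label{lem:truncate}
Let $f$ be a quadratic form computed by a circuit with at most $s$ non-scalar product gates. Then $f=\sum_{k=1}^s g_kh_k$ for some linear forms $g_k,h_k$. If the circuit is multilinear, we can take $g_k$ and $h_k$ to be disjoint, for every $k$.
\end{lemma}

\begin{proof}
Let $G_k,H_k$ be the polynomials multiplied at the $k$-th non-scalar product gate. Set $g_k=G_k^{(1)}$ and $h_k=H_k^{(1)}$. If there are fewer than $s$ such gates, set the remaining forms to~0.

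We claim that the degree-2 part of the polynomial at every node is in the span of $g_1h_1,\ldots,g_sh_s$. This is true at the leaves and is preserved by sum gates. At a product gate,
$$
(GH)^{(2)}=G^{(0)}H^{(2)}+G^{(1)}H^{(1)}+G^{(2)}H^{(0)}
$$
The first and last terms are in the span by induction. The middle term is one of the products $g_kh_k$ if the gate is non-scalar, and is 0 otherwise. This proves the claim. Apply it to the output and absorb the coefficients into the forms $g_k$.

If the circuit is multilinear then, for every $i$,
$$
\deg_{x_i}G_k+\deg_{x_i}H_k=\deg_{x_i}(G_kH_k)\leq1
$$
Hence $G_k,H_k$ are disjoint, and so are their linear parts.
\end{proof}

\subsection{Describing the Circuit by Few Parameters}

We state the main lemma for an arbitrary quadratic form $Q$, since we use it again in Section~\ref{sec:general}.

\begin{lemma}\label{lem:parameters}
Let $Q$ be a quadratic form on $\F^\rho$ and let $v_1,\ldots,v_n\in\F^\rho$. Assume that
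\begin{equation}\label{eq:decomposition}
Q\Big(\sum_{i=1}^n x_iv_i\Big)=\sum_{k=1}^s g_kh_k
\end{equation}
where $g_k,h_k$ are disjoint linear forms, for every $k$. Let $m=\lfloor(s+\rho/2)^2\rfloor$. Then there exist a point $\xi\in\F^m$ and subspaces $U_1,\ldots,U_n\subseteq\F^\rho$ such that:
\begin{enumerate}
\item\label{it:contains} For every $i$, we have $v_i\in U_i$, and $Q$ vanishes on $U_i$.
\item\label{it:span} Every $U_i$ is spanned by vectors of the form $(P_1(\xi),\ldots,P_\rho(\xi))$, where each $P_j\in\Z[Y_1,\ldots,Y_m]$ has degree at most $s+1$ and $\|P_j\|\leq(s+1)!$.
\item\label{it:count} There are at most $2^s$ distinct subspaces among $U_1,\ldots,U_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a linear map $L:\F^n\to\F^{2s+\rho}$ by
$$
L(x)=\Big(g_1(x),\ldots,g_s(x),\;h_1(x),\ldots,h_s(x),\;\sum_i x_iv_i\Big)
$$
Let $W$ be its image, and let $\pi$ be the projection to the last $\rho$ coordinates. By Equation~\eqref{eq:decomposition}, every $w\in W$ satisfies
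\begin{equation}\label{eq:onW}
Q(\pi(w))=\sum_{k=1}^s w_kw_{s+k}
\end{equation}

\paragraph{The subspaces.}
Fix $i$, and let $e_i\in\F^n$ be the $i$-th unit vector. For every $k\in[s]$, at least one of the coordinates $k$ and $s+k$ of $L(e_i)$ is zero, because $g_k,h_k$ are disjoint. Choose one such coordinate for each $k$, and let $Z_i$ be the set of the $s$ chosen coordinates. Define
$$
W_i=\{w\in W \;:\; w_c=0 \text{ for all } c\in Z_i\},\qquad U_i=\pi(W_i)
$$
Since $L(e_i)\in W_i$, we have $v_i\in U_i$. For $w\in W_i$, every product on the right-hand side of Equation~\eqref{eq:onW} is zero. This proves Item~\ref{it:contains}. The subspace $U_i$ depends only on $W$ and~$Z_i$, and there are $2^s$ possibilities for $Z_i$. This proves Item~\ref{it:count}.

\paragraph{The parameters.}
Let $D=\dim W$, and let $A$ be the $D\times(2s+\rho)$ matrix in reduced row echelon form whose rows span $W$. Its pivot columns form an identity matrix. The number of entries in the other columns is
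$$
D(2s+\rho-D)\;\leq\; m
$$
Replace these entries by distinct variables among $Y_1,\ldots,Y_m$. We obtain a matrix $\widehat A$, whose entries are 0, 1 or variables, and a point $\xi\in\F^m$ with $\widehat A(\xi)=A$. Neither depends on~$i$.

\paragraph{The spanning vectors.}
Fix $i$ again. Let $\kappa\leq s$ be the rank of the columns of $A$ indexed by $Z_i$. Then $\dim W_i=D-\kappa$. Choose a non-singular $\kappa\times\kappa$ submatrix of $A$, with rows $I$ and columns $J\subseteq Z_i$. (If $\kappa=0$, this is the empty matrix, whose determinant is~1.)

For every row $\ell\notin I$, define a vector $w^\ell\in\F^{2s+\rho}$. Its coordinate $c$ is the determinant of the matrix taken from $A$ using the rows $I$ followed by $\ell$, and the columns $J$ followed by $c$.

Expand this determinant along its last column. The cofactors do not depend on $c$, so $w^\ell$ is a linear combination of the rows in $I\cup\{\ell\}$. The coefficient of row $\ell$ is the determinant of the chosen submatrix, which is non-zero. Hence the $D-\kappa$ vectors $w^\ell$ are linearly independent elements of $W$. For $c\in Z_i$, the coordinate $w^\ell_c$ is zero, by the definition of~$\kappa$. Thus these vectors form a basis of $W_i$, and their projections span $U_i$.

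Finally, every coordinate of $w^\ell$ is the value at $\xi$ of the corresponding determinant taken from $\widehat A$. That determinant has order at most $s+1$, so it is a signed sum of at most $(s+1)!$ monomials of degree at most $s+1$. This proves Item~\ref{it:span}.
\end{proof}

\subsection{Recovering the Coefficients}

By Equation~\eqref{eq:V}, we have $V_t=Q(\sum_i x_iv_i)$ for
\begin{equation}\label{eq:conic}
Q(z_0,z_1,z_2)=z_0z_2-z_1^2,\qquad v_i=(1,t_i,t_i^2)
\end{equation}

\begin{lemma}\label{lem:line}
Let $Q$ and $v_i$ be as in Equation~\eqref{eq:conic}. If a subspace $U\subseteq\F^3$ contains $v_i$ and $Q$ vanishes on $U$, then $U$ is the line spanned by $v_i$.
\end{lemma}

\begin{proof}
Let $u=(u_0,u_1,u_2)\in U$, and write $u-u_0v_i=(0,a,b)$. This vector is in $U$, so $0=Q(0,a,b)=-a^2$, and $a=0$. Also $v_i+(0,0,b)\in U$, so
$$
0=Q(1,t_i,t_i^2+b)=b
$$
Hence $u=u_0v_i$.
\end{proof}

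\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $V_t$ has a multilinear circuit with $s\leq(\sqrt n-3)/2$ non-scalar product gates. Apply Lemma~\ref{lem:truncate}, and then Lemma~\ref{lem:parameters} with $\rho=3$ and with $Q,v_i$ as in Equation~\eqref{eq:conic}. We have
$$
m\leq(s+3/2)^2\leq n/4,\qquad s+1\leq n
$$

By Lemma~\ref{lem:line}, one of the spanning vectors of $U_i$ is a non-zero multiple of $(1,t_i,t_i^2)$. Let $R_i,T_i\in\Z[Y_1,\ldots,Y_m]$ be the polynomials that give its first two coordinates. Then
\begin{equation}\label{eq:ratio}
R_i(\xi)\neq0,\qquad T_i(\xi)=t_i\cdot R_i(\xi)
\end{equation}
Both polynomials have degree at most $n$ and norm at most $n^n$.

Let $E=\{0,\ldots,n-1\}^n$. For every $\alpha\in E$, define
$$
G_\alpha=\prod_{i=1}^n T_i^{\alpha_i}R_i^{\,n-1-\alpha_i}
$$
This is a product of fewer than $n^2$ of the polynomials $R_i,T_i$. Hence $\deg G_\alpha<n^3$ and $\|G_\alpha\|\leq n^{n^3}$.

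Consider the sums $\sum_{\alpha\in S}G_\alpha$, for all $S\subseteq E$. They use only monomials in which every exponent is less than $n^3$, and there are $n^{3m}\leq n^{3n/4}$ such monomials. Each coefficient is an integer of absolute value at most $n^{n+n^3}$, so it has at most $2^{n^4}$ possible values. The number of different sums is therefore at most
$$
2^{\,n^{4+3n/4}}\;<\;2^{\,n^n}
$$
where the inequality holds because $n>16$. There are $2^{n^n}$ sets $S$, so two of them give the same sum. Subtracting, we get coefficients $c_\alpha\in\{-1,0,1\}$, not all zero, such that
$$
\sum_{\alpha\in E}c_\alpha G_\alpha=0
$$
in $\Z[Y_1,\ldots,Y_m]$.

Evaluate this identity at $\xi$ and divide by $\prod_iR_i(\xi)^{n-1}$. By Equation~\eqref{eq:ratio},
$$
0\;=\;\sum_{\alpha\in E}c_\alpha\prod_{i=1}^n t_i^{\alpha_i}
\;=\;\sum_{\alpha\in E}c_\alpha\,\theta^{\,\alpha_1+\alpha_2n+\cdots+\alpha_nn^{n-1}}
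$$
The exponents in the last sum are distinct and less than $n^n$. This contradicts the assumption that $\theta$ is $n$-good.
\end{proof}

\subsection{Small Coefficients}

\begin{corollary}\label{cor:small}
Over any field, if $t_1,\ldots,t_n$ are distinct then $\ml(V_t)\geq\log n$. In characteristic zero, if $t_1,\ldots,t_n\in\{0,\ldots,2^B-1\}$ then $\ml(V_t)\leq2B$. In particular, in characteristic zero, $t_i=i$ gives $\ml(V_t)=\Theta(\log n)$.
\end{corollary}

\begin{proof}
For the lower bound, apply Lemmas~\ref{lem:truncate} and~\ref{lem:parameters} with $s=\ml(V_t)$. By Lemma~\ref{lem:line}, the subspaces $U_1,\ldots,U_n$ are distinct. Hence $n\leq2^s$.

For the upper bound, let $S_b$ be the set of indices $i$ for which bit $b$ of $t_i$ is~1. Write $V_t=\sum_{i,j}t_j(t_j-t_i)x_ix_j$ and expand $t_j-t_i$ bit by bit. We get
$$
V_t=\sum_{b=0}^{B-1}2^b\left[\Big(\sum_{i\notin S_b}x_i\Big)\Big(\sum_{j\in S_b}t_jx_j\Big)-\Big(\sum_{i\in S_b}x_i\Big)\Big(\sum_{j\notin S_b}t_jx_j\Big)\right]
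$$
In each of these $2B$ products, the two factors are disjoint.
\end{proof}

\section{Tight Bounds for Quadratic Forms}\label{sec:general}

We now determine how large $\ml(f)$ can be for a multilinear quadratic form with $\mu(f)\leq r$.

\subsection{The Upper Bound}

\begin{theorem}\label{thm:upper}
Let $\F$ be a field and let $1\leq r\leq n$. Every multilinear quadratic form $f\in\F[x_1,\ldots,x_n]$ with $\mu(f)\leq r$ is a sum of at most $4\sqrt{rn}$ products of two disjoint linear forms. In particular, $\ml(f)\leq4\sqrt{rn}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:truncate}, $f=\sum_{k=1}^rg_kh_k$ for linear forms $g_k,h_k$. Let $u_i\in\F^r$ list the coefficients of $x_i$ in $g_1,\ldots,g_r$, and let $v_i\in\F^r$ list its coefficients in $h_1,\ldots,h_r$. With $\langle u,v\rangle=\sum_ku(k)v(k)$, we have
$$
f=\sum_{i,j}\langle u_i,v_j\rangle x_ix_j
$$
The coefficient of $x_i^2$ is $\langle u_i,v_i\rangle$, which is zero since $f$ is multilinear.

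Let $p=\lceil\sqrt{n/r}\,\rceil$ and $q=\lceil\sqrt{rn}\,\rceil$, so that $pq\geq n$. Add $pq-n$ variables with $u_i=v_i=0$, which will be set to 0 at the end. Index the variables by pairs $(a,b)\in[p]\times[q]$. Define
\begin{align*}
f_1&=\sum_{a'=1}^p\sum_{k=1}^r
\Big(\sum_{a\neq a'}\sum_{b}\big(u_{ab}(k)-u_{a'b}(k)\big)x_{ab}\Big)
\Big(\sum_{b'}v_{a'b'}(k)\,x_{a'b'}\Big)\\
f_2&=\sum_{b=1}^q\Big(\sum_{a}x_{ab}\Big)
\Big(\sum_{a'}\sum_{b'\neq b}\langle u_{a'b},v_{a'b'}\rangle\,x_{a'b'}\Big)
\end{align*}
In each product of $f_1$, one factor avoids row $a'$ and the other is contained in it. In each product of $f_2$, one factor is contained in column $b$ and the other avoids it. So the factors of every product are disjoint.

Dropping the condition $a\neq a'$ does not change $f_1$, because the added terms are zero. Dropping the condition $b'\neq b$ does not change $f_2$, because $\langle u_{a'b},v_{a'b}\rangle=0$. Hence
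$$
f_1+f_2=\sum_{a,b,a',b'}\Big(\langle u_{ab}-u_{a'b},v_{a'b'}\rangle+\langle u_{a'b},v_{a'b'}\rangle\Big)x_{ab}x_{a'b'}=f
$$
The number of products is $rp+q\leq2\sqrt{rn}+r+1\leq4\sqrt{rn}$.
\end{proof}

\subsection{A Matching Lower Bound}

\begin{theorem}\label{thm:tight}
Let $\F$ be an infinite field, let $n\geq16$ and let $2\leq r\leq n$. There is a multilinear quadratic form $f\in\F[x_1,\ldots,x_n]$ with $\mu(f)\leq r$ and $\ml(f)\geq\sqrt{rn}/12$.
\end{theorem}

\begin{proof}
Assume first that $r\leq n/8$. Let $s$ be the largest integer smaller than $\sqrt{rn/8}$. Since $r\leq\sqrt{rn/8}$, we have
\begin{equation}\label{eq:m}
m\;:=\;(s+r)^2\;<\;rn/2\;\leq\;n(r-1)
\end{equation}

Let $Q(a,b)=\sum_{j=1}^ra_jb_j$, a quadratic form on $\F^{2r}$. If $Q$ vanishes on a subspace, then so does the bilinear form $\sum_j(a_jb'_j+a'_jb_j)$. This bilinear form is non-degenerate in every characteristic, so the subspace has dimension at most $r$.

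Let $\tau\in\F^{n(2r-1)}$ list elements $a_{i1},\ldots,a_{ir},b_{i2},\ldots,b_{ir}$ for every $i\in[n]$, where $a_{i1}\neq0$. For each $i$, choose the unique $b_{i1}$ for which $v_i=(a_i,b_i)$ satisfies $Q(v_i)=0$. Let
$$
f_\tau=Q\Big(\sum_ix_iv_i\Big)
$$
The coefficient of $x_i^2$ in $f_\tau$ is $Q(v_i)=0$. So $f_\tau$ is multilinear, and $\mu(f_\tau)\leq r$.

Suppose that $\ml(f_\tau)\leq s$. Apply Lemmas~\ref{lem:truncate} and~\ref{lem:parameters} with $\rho=2r$. Every $U_i$ has dimension at most $r$, so we can write
$$
v_i=\sum_{\ell=1}^r\lambda_{i\ell}\,P_{i\ell}(\xi)
$$
where $\xi\in\F^m$, $\lambda_{i\ell}\in\F$, and each $P_{i\ell}$ is a vector of integer polynomials of degree at most $s+1$ and norm at most $(s+1)!$. There are finitely many choices for these polynomials. Hence $\tau$ lies in the image of one of finitely many polynomial maps
$$
\F^{\,m+nr}\longrightarrow\F^{\,n(2r-1)}
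$$
and this finite family depends only on $n$ and $r$.

By Equation~\eqref{eq:m}, each of these maps has more coordinates than variables. Its coordinates are therefore algebraically dependent, and some non-zero polynomial vanishes on its image. Multiply these finitely many polynomials, together with $\prod_ia_{i1}$. Since $\F$ is infinite, the product is non-zero at some point $\tau$. For this point,
$$
\ml(f_\tau)\;\geq\;s+1\;\geq\;\sqrt{rn/8}
$$

If $r>n/8$, apply the first case to $r'=\lfloor n/8\rfloor$, which is at least~2 and at least $n/16$. The resulting form has $\mu\leq r$ and $\ml\geq n/\sqrt{128}\geq\sqrt{rn}/12$.
\end{proof}

\begin{corollary}
Over every infinite field, for $n\geq16$ and $2\leq r\leq n$, the maximum of $\ml(f)$ over all $n$-variate multilinear quadratic forms $f$ with $\mu(f)\leq r$ is $\Theta(\sqrt{rn})$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:upper} with Theorem~\ref{thm:tight}.
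\end{proof}

\subsection{Total Size}\label{subsec:size}

Assume that the characteristic is not~2, and let $f$ be a multilinear quadratic form with a circuit of size $S$. By the theorem of Baur and Strassen~\cite{BS83}, one circuit of size $O(S)$ computes all first-order partial derivatives of $f$. These are linear forms. Keeping only the degree-1 part of every node, we may assume that every node of that circuit computes a linear form or a constant. Since $\partial f/\partial x_i$ does not contain $x_i$, the identity
$$
f=\tfrac12\sum_ix_i\cdot\frac{\partial f}{\partial x_i}
$$
gives a multilinear circuit of size $O(S)$, with one non-scalar multiplication for each variable of $f$. Thus, over such fields, a super-constant separation in total size requires a polynomial of degree at least~3.

\begin{thebibliography}{AKV20}

\bibitem[AKV20]{AKV20} N.~Alon, M.~Kumar and B.~L.~Volk. Unbalancing sets and an almost quadratic lower bound for syntactically multilinear arithmetic circuits. {\em Combinatorica} 40, 2020.

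\bibitem[BCS97]{BCS97} P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi. {\em Algebraic Complexity Theory}. Springer, 1997.

\bibitem[BS83]{BS83} W.~Baur and V.~Strassen. The complexity of partial derivatives. {\em Theoretical Computer Science} 22, 1983.

\bibitem[FRT12]{FRT12} S.~Fiorini, T.~Rothvo\ss{} and H.~R.~Tiwary. Extended formulations for polygons. {\em Discrete \& Computational Geometry} 48, 2012.

\bibitem[GP71]{GP71} R.~L.~Graham and H.~O.~Pollak. On the addressing problem for loop switching. {\em Bell System Technical Journal} 50, 1971.

\bibitem[Hru12]{Hru12} P.~Hrube\v{s}. On the nonnegative rank of distance matrices. {\em Information Processing Letters} 112, 2012.

\bibitem[NW97]{NW97} N.~Nisan and A.~Wigderson. Lower bounds on arithmetic circuits via partial derivatives. {\em Computational Complexity} 6, 1997.

\bibitem[Ost54]{Ost54} A.~M.~Ostrowski. On two problems in abstract algebra connected with Horner's rule. In {\em Studies in Mathematics and Mechanics Presented to Richard von Mises}. Academic Press, 1954.

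\bibitem[PS73]{PS73} M.~S.~Paterson and L.~J.~Stockmeyer. On the number of nonscalar multiplications necessary to evaluate polynomials. {\em SIAM Journal on Computing} 2, 1973.

\bibitem[Raz06]{Raz06} R.~Raz. Separation of multilinear circuit and formula size. {\em Theory of Computing} 2, 2006.

\bibitem[Raz09]{Raz09} R.~Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. {\em Journal of the ACM} 56, 2009.

\bibitem[Raz26]{Raz26} R.~Raz. Exponential lower bounds for non-commutative circuits. arXiv:2612.06725, 2026.

\bibitem[RSY08]{RSY08} R.~Raz, A.~Shpilka and A.~Yehudayoff. A lower bound for the size of syntactically multilinear arithmetic circuits. {\em SIAM Journal on Computing} 38, 2008.

\bibitem[Shi19]{Shi19} Y.~Shitov. Euclidean distance matrices and separations in communication complexity theory. {\em Discrete \& Computational Geometry} 61, 2019.

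\bibitem[Str73]{Str73} V.~Strassen. Vermeidung von Divisionen. {\em Journal f\"ur die reine und angewandte Mathematik} 264, 1973.

\bibitem[Str74]{Str74} V.~Strassen. Polynomials with rational coefficients which are hard to compute. {\em SIAM Journal on Computing} 3, 1974.

\bibitem[SY10]{SY10} A.~Shpilka and A.~Yehudayoff. Arithmetic circuits: a survey of recent results and open questions. {\em Foundations and Trends in Theoretical Computer Science} 5, 2010.

\end{thebibliography}

\end{document}
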